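\documentclass{amsart}

\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Rem}{Remark}
\newtheorem*{ThmMain}{Theorem~\ref{Thm:Main}}
\newtheorem*{ThmBasis}{Theorem~\ref{Thm:Basis}}

\newcommand{\q}{\mathbb{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\QI}{\mathbf{QI}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\sgn}{\mathrm{sgn}}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Bandlow--Musiker characterization]
{A short proof of the Bandlow--Musiker characterization
of the $m$-quasiinvariants of $S_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2007, Bandlow and Musiker \cite{BM} characterized the
$m$-quasiinvariants of $S_n$ in terms of Young's projections and
divisibility by products of Vandermonde determinants. Their proof rests
on an identity obtained by calculation in the group algebra. In this
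paper, we prove their theorem without that identity, using two dimension
counts and the fact that $1$ and $2$ share a row or a column in every
standard tableau. We also give a short proof of their basis theorem for
the shape $[n-1,1]$ which does not require the Hilbert series of the
quasiinvariants.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The symmetric group $S_n$ acts on $\R=\q[x_1,\dots,x_n]$ by the ring
automorphisms $\sigma x_i=x_{\sigma(i)}$. Its invariants form the ring
$\Lambda_n=\q[e_1,\dots,e_n]$, where $e_i$ is the $i$th elementary
symmetric function. Thus $F$ lies in $\Lambda_n$ exactly when all the
differences $(1-(a,b))F$ vanish. Following Chalykh, Feigin and Veselov
\cite{CV,FV}, one can fix an integer $m\ge 0$ and ask only that
\[
(x_a-x_b)^{2m+1} \ \Big|\ \big(1-(a,b)\big)F
\qquad\text{for all } a\neq b.
\]
Such polynomials are called \emph{$m$-quasiinvariants}, and they form a
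ring $\QI_m$ containing $\Lambda_n$. Since $S_n$ permutes the defining
conditions, $\QI_m$ is also an $S_n$-module. Etingof and Ginzburg
\cite{EG} proved that it is free over $\Lambda_n$, and their work,
together with that of Felder and Veselov \cite{FV2}, determines its
Hilbert series.

To a standard tableau $T$ one attaches Young's projection $\gamma_T$ and
the product $V_T$ of the Vandermonde determinants of its columns (see
section~\ref{Sec:Def}). The main theorem of Bandlow and Musiker
\cite{BM} is the following.

\begin{ThmMain}
For all $n\ge1$ and $m\ge0$,
\[
\QI_m=\bigoplus_{T\in ST(n)}\left(\gamma_T\R\cap V_T^{2m+1}\R\right).
\]
\end{ThmMain}

The difficulty is that $V_T$ involves only pairs $a,b$ from the same
column of $T$, while quasiinvariance involves all pairs. The proof in
\cite{BM}, which is the only earlier one we know, handles the other
pairs by means of the Garnir-type identity
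\begin{align}\label{eq:Garnir}
\sum_{a\in C}(a,b)\,\gamma_T=\gamma_T,
\end{align}
where $C$ is a column of $T$ and $b$ is an entry to its right. Three
lemmas of calculation in the group algebra establish this identity, and
a fourth applies it after separating cases according to the positions
of $a$ and $b$.

Our proof uses neither (\ref{eq:Garnir}) nor this separation into
cases. Instead of fixing the tableau and varying the transposition, we
fix the transposition $(1,2)$ and vary the tableau. Exchanging rows and
columns shows that the standard tableaux with $1$ and $2$ in the same
column account for exactly half of the group algebra. They therefore
account for everything that is antisymmetric under $(1,2)$, and for
these tableaux $x_1-x_2$ is already a factor of $V_T$.

Bandlow and Musiker applied their characterization to the standard
tableau $T$ of shape $[n-1,1]$ whose second row contains $j$. In terms
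of the integrals
\[
Q_T^{k,m}=\int_{x_1}^{x_j}t^k\prod_{i=1}^n(t-x_i)^m\,dt,
\]
their result is the second assertion below.

\begin{ThmBasis}
The polynomials $Q_T^{0,m},\dots,Q_T^{n-2,m}$ form a basis of
$\gamma_T\QI_m$ over $\Lambda_n$. Their classes form a basis of
$\gamma_T\left(\QI_m/\langle e_1,\dots,e_n\rangle\right)$ over $\q$.
\end{ThmBasis}

Tsuchida \cite{Ts} extended both assertions to all hook shapes, and
Suyama and Yoshinaga \cite{SY} related these integrals to K.~Saito's
primitive derivation. The proofs in \cite{BM,Ts} depend on the Hilbert
series from \cite{EG,FV2}. We replace that input by an integration by
parts.

Section~\ref{Sec:Facts} recalls the classical decomposition of an
$S_n$-module by Young's projections, which is also the starting point of
\cite{BM}. Theorem~\ref{Thm:Main} is proved in section~\ref{Sec:Main},
and Theorem~\ref{Thm:Basis} in section~\ref{Sec:Basis}.

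\section{Definitions and Notation}\label{Sec:Def}

We write $\A=\q S_n$ for the group algebra. A \emph{tableau} $T$ of
shape $\lambda=\lambda(T)\vdash n$ is a bijective filling of the Young
diagram of $\lambda$ by $1,\dots,n$. It is \emph{standard} if its
entries increase with both the row index and the column index. The
standard tableaux of shape $\lambda$ form a set $ST(\lambda)$ of size
$f_\lambda$, and $ST(n)$ is the union of these sets over
$\lambda\vdash n$. We put
\begin{align*}
N(T)&=\sum_{\substack{\sigma\text{ preserves each}\\
                       \text{column of }T}}\sgn(\sigma)\,\sigma,
&
P(T)&=\sum_{\substack{\sigma\text{ preserves each}\\
                       \text{row of }T}}\sigma,\\[1ex]
\gamma_T&=\frac{f_\lambda}{n!}\,N(T)P(T),
&
V_T&=\prod_{\substack{a<b\text{ in the same}\\
                       \text{column of }T}}(x_a-x_b).
\end{align*}
Applying $\sigma\in S_n$ to the entries of $T$ gives a tableau
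$\sigma T$. Directly from the definitions,
\begin{gather}
\sigma\gamma_T=\gamma_{\sigma T}\,\sigma
\qquad\text{and}\qquad
\sigma V_T=\pm V_{\sigma T},\label{eq:relabel}\\
\big(1-(a,b)\big)\gamma_T=2\gamma_T
\quad\text{if $a\ne b$ are in the same column of $T$.}\label{eq:column}
\end{gather}

\section{Useful Facts About Young's Projections}\label{Sec:Facts}

We quote two textbook identities (see \cite[\S3.1]{JK} and
\cite[\S3.1]{Sa}):
\[
\gamma_T^2=\gamma_T
\qquad\text{and}\qquad
\sum_{\lambda\vdash n}f_\lambda^2=n!.
\]
Nothing else is quoted in the proof of Theorem~\ref{Thm:Main}. The next
proposition goes back to Young, and its second part is assumed without
proof in \cite{BM}. We include the classical argument so that the reader
can see that it does not involve (\ref{eq:Garnir}).

\begin{Prop}\label{Prop:Young}
The following hold.
\begin{enumerate}
\item For $T\in ST(\lambda)$, both $\gamma_T\A$ and $\A\gamma_T$ have
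dimension $f_\lambda$.
\item Every $\A$-module $W$ satisfies
$W=\bigoplus_{T\in ST(n)}\gamma_TW$.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) Multiplication by $\gamma_T$, on either side, is a projection of
$\A$, so its rank is its trace. The trace is $n!$ times the coefficient
of the identity in $\gamma_T$, and that coefficient is $f_\lambda/n!$.

(2) Order $ST(n)$ lexicographically by the row of $1$, the row of $2$,
and so on. Suppose $T<U$. For some $k$, the entries below $k$ in value
occupy the same cells in both tableaux, while $k$ lies in row $r$ of $T$
and in a later row of $U$. In $U$, the column of $k$ meets row $r$ in an
entry $l<k$. Then $l$ and $k$ share a row of $T$ and a column of $U$, so
\[
P(T)N(U)=P(T)\,(l,k)\,N(U)=-P(T)N(U),
\]
and $\gamma_T\gamma_U=0$. If $\sum_Uw_U=0$ with the $w_U\in\gamma_UW$
not all zero, take the first $T$ with $w_T\neq0$. Applying $\gamma_T$
gives $w_T=0$, a contradiction. So the sum is direct. For $W=\A$ it has
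dimension $\sum_\lambda f_\lambda^2=n!$, whence $\A=\sum_T\gamma_T\A$.
In general, $W=\A W=\sum_T\gamma_TW$.
\end{proof}

\section{A Short Proof of the Characterization}\label{Sec:Main}

\begin{Thm}\label{Thm:Main}
For all $n\ge1$ and $m\ge0$,
\[
\QI_m=\bigoplus_{T\in ST(n)}\left(\gamma_T\R\cap V_T^{2m+1}\R\right).
\]
\end{Thm}

For $n=1$ both sides equal $\R$, so from now on $n\geq2$. By
Proposition~\ref{Prop:Young}(2), it is enough to prove that
\begin{align}\label{eq:goal}
\gamma_T\QI_m=\gamma_T\R\cap V_T^{2m+1}\R
\qquad\text{for all }T\in ST(n).
\end{align}
We make two dimension counts. Let $ST^-(n)$ be the set of standard
tableaux in which $1$ and $2$ share a column.

\begin{Lem}\label{Lem:Half}
We have $\big(1-(1,2)\big)\A=\bigoplus_{U\in ST^-(n)}\gamma_U\A$.
\end{Lem}

\begin{proof}
The left side has dimension $n!/2$, and it contains the right side by
(\ref{eq:column}). In a standard tableau, $1$ and $2$ share either a row
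or a column. Transposing tableaux therefore matches $ST^-(n)$ with its
complement in $ST(n)$, and it preserves
$\dim\gamma_U\A=f_{\lambda(U)}$. Since
$\A=\bigoplus_{U\in ST(n)}\gamma_U\A$, the right side has dimension
$n!/2$ as well.
\end{proof}

\begin{Lem}\label{Lem:Spread}
Let $T\in ST(\lambda)$ and $F\in\gamma_T\R\cap V_T^{2m+1}\R$. Then
$\gamma_U\A F\subseteq V_U^{2m+1}\R$ for every $U\in ST(n)$.
\end{Lem}

\begin{proof}
We may assume $F\neq0$. The module $\A F=\A\gamma_TF$ has dimension at
most $f_\lambda$, and it is the direct sum of the spaces
$\gamma_U\A F$. For each of the $f_\lambda$ tableaux $U=\sigma T$ in
$ST(\lambda)$, equation (\ref{eq:relabel}) shows that $\gamma_U\A F$
contains $\sigma F$, a nonzero multiple of $V_U^{2m+1}$. This uses up
the available dimension, so each of these summands is spanned by its
$\sigma F$ and all the other summands are zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
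Let $F\in\gamma_T\R\cap V_T^{2m+1}\R$. Since $x_1-x_2$ divides $V_U$
for $U\in ST^-(n)$, the two lemmas give
\[
\big(1-(1,2)\big)\A F=\sum_{U\in ST^-(n)}\gamma_U\A F
\ \subseteq\ (x_1-x_2)^{2m+1}\R.
\]
Given $a\ne b$, choose $\sigma$ with $\sigma(1)=a$ and $\sigma(2)=b$.
Then
\[
\big(1-(a,b)\big)F=\sigma\big(1-(1,2)\big)\sigma^{-1}F
\ \in\ (x_a-x_b)^{2m+1}\R.
\]
Hence $F\in\QI_m$, and so $F=\gamma_TF\in\gamma_T\QI_m$.

The other containment is immediate, as in \cite{BM}. If
$F\in\gamma_T\QI_m\subseteq\QI_m$ and $a<b$ share a column of $T$, then
$(x_a-x_b)^{2m+1}$ divides $(1-(a,b))F=2F$. These factors are pairwise
coprime, so $V_T^{2m+1}$ divides $F$. This proves (\ref{eq:goal}).
\end{proof}

\begin{Rem}
Both counts reflect classical facts. Lemma~\ref{Lem:Half} is the
analogue for the $\gamma_U$ of the rule by which $(1,2)$ acts in Young's
seminormal form \cite[Chapter~3]{JK}, and the proof of
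Lemma~\ref{Lem:Spread} recovers the standard basis of a Specht module.
Our contribution is the observation that they suffice for
Theorem~\ref{Thm:Main}.
\end{Rem}

\section{The Basis For The Shape $\lambda=[n-1,1]$}\label{Sec:Basis}

Let $T\in ST([n-1,1])$ have $j$ in its second row, so that
$V_T=x_1-x_j$. Put $p(t)=\prod_{i=1}^n(t-x_i)\in\Lambda_n[t]$, and
define a $\Lambda_n$-linear map $I_m\colon\Lambda_n[t]\to\R$ by
\[
I_m(g)=\int_{x_1}^{x_j}g(t)\,p(t)^m\,dt .
\]
Thus $Q_T^{k,m}=I_m(t^k)$. In this section, degrees and derivatives are
taken with respect to $t$.

Let $H\subset S_n$ be the stabilizer of $j$. The ring $\R^H$ of
$H$-invariants is generated by $x_j$ and the power sums
$\sum_{i\neq j}x_i^r=\big(\sum_ix_i^r\big)-x_j^r$. Therefore
\begin{align}\label{eq:Hinv}
P(T)\R=\R^H=\{g(x_j)\mid g\in\Lambda_n[t]\}.
\end{align}

\begin{Prop}\label{Prop:Image}
The image of $I_m$ is $\gamma_T\QI_m$.
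\end{Prop}

\begin{proof}
Applying $N(T)=1-(1,j)$ to (\ref{eq:Hinv}) shows that $\gamma_T\R$
consists of the differences $g(x_j)-g(x_1)=I_0(g')$. Since $\QI_0=\R$
and every element of $\Lambda_n[t]$ is a derivative, this settles the
case $m=0$. It also shows that $I_m(g)=I_0(gp^m)$ always lies in
$\gamma_T\R$. The substitution $t=x_1+u(x_j-x_1)$ gives
\begin{align}\label{eq:subst}
I_m(g)=(x_j-x_1)^{2m+1}\int_0^1u^m(u-1)^m\,
g(t)\prod_{i\neq1,j}(t-x_i)^m\,du,
\end{align}
so $I_m(g)\in\gamma_T\QI_m$ by (\ref{eq:goal}).

We prove the reverse containment by induction on $m$. Let
$F\in\gamma_T\QI_{m+1}\subseteq\gamma_T\QI_m$, and use the inductive
hypothesis to write $F=I_m(g)$. Modulo $x_j-x_1$, the integral in
(\ref{eq:subst}) is a nonzero rational multiple of
$g(x_j)\prod_{i\ne1,j}(x_j-x_i)^m$. As $(x_j-x_1)^{2m+3}$ divides $F$,
it follows that $x_j-x_1$ divides $g(x_j)$. Being $H$-invariant,
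$g(x_j)$ is then divisible by $\prod_{i\neq j}(x_j-x_i)=p'(x_j)$. The
quotient is $H$-invariant, so by (\ref{eq:Hinv}) it equals $v(x_j)$ for
some $v\in\Lambda_n[t]$.

Now $g-vp'$ vanishes at $t=x_j$, and by symmetry at every $t=x_i$.
Hence $g=vp'+wp$ with $w\in\Lambda_n[t]$. Integrating by parts, and
using $p(x_1)=p(x_j)=0$, we obtain
\[
F=\int_{x_1}^{x_j}\big(vp'p^m+wp^{m+1}\big)\,dt
 =I_{m+1}\Big(w-\frac{v'}{m+1}\Big).\qedhere
\]
\end{proof}

\begin{Rem}
A change of variable is used to prove divisibility by
$(x_j-x_1)^{2m+1}$ in \cite[\S2]{SY}. The value of the quotient at
$x_1=x_j$, and the passage by symmetry from one linear factor to $n-1$
of them, appear in \cite[\S5]{BM}, where they serve to prove
independence rather than spanning.
\end{Rem}

\begin{Thm}\label{Thm:Basis}
The polynomials $Q_T^{0,m},\dots,Q_T^{n-2,m}$ form a basis of
$\gamma_T\QI_m$ over $\Lambda_n$. Their classes form a basis of
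$\gamma_T\left(\QI_m/\langle e_1,\dots,e_n\rangle\right)$ over $\q$.
\end{Thm}

\begin{proof}
For $r\geq0$, the polynomial $g_r=(t^rp^{m+1})'/p^m\in\Lambda_n[t]$
satisfies $I_m(g_r)=0$. It has degree $n-1+r$, and its leading
coefficient is the positive integer $r+(m+1)n$. Subtracting
$\Lambda_n$-multiples of the $g_r$ thus reduces any $g$ to degree at
most $n-2$ without changing $I_m(g)$. By Proposition~\ref{Prop:Image},
the $Q_T^{k,m}$ with $0\le k\le n-2$ span $\gamma_T\QI_m$.

For independence, suppose that $I_m(g)=0$ with $\deg g\le n-2$, and set
\[
G(t)=\int_{x_j}^{t}g(y)\,p(y)^m\,dy\ \in\ \R^H[t].
\]
Then $G(x_j)=G(x_1)=0$, and applying $H$ gives $G(x_i)=0$ for every $i$.
Since $p^m$ divides $G'$, each of these $n$ roots has multiplicity at
least $m+1$. But $\deg G\le nm+n-1<n(m+1)$. Hence $G=0$, and so $g=0$.

Finally, let $J=\sum_ie_i\QI_m$ be the ideal
$\langle e_1,\dots,e_n\rangle$ of $\QI_m$. Because $\gamma_T$ is a
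$\Lambda_n$-linear projection, the surjection
$\gamma_T\QI_m\to\gamma_T(\QI_m/J)$ has kernel
\[
J\cap\gamma_T\QI_m=\gamma_TJ=\sum_ie_i\,\gamma_T\QI_m .
\]
It therefore takes a basis over $\Lambda_n$ to a basis over
$\Lambda_n/\sum_ie_i\Lambda_n=\q$.
\end{proof}

\section{Conclusions and Open Problems}

We have seen that the Bandlow--Musiker characterization follows by
counting dimensions in Young's decomposition, and that their basis for
the shape $[n-1,1]$ can be obtained with no prior knowledge of the
structure of $\QI_m$.

It is asked in \cite{BM} whether other Coxeter groups admit similar
characterizations. Our proof suggests looking for a decomposition of the
group algebra in which the analogue of Lemma~\ref{Lem:Half} holds for
one reflection from each conjugacy class. It would also be interesting
to know whether the induction of section~\ref{Sec:Basis} can be adapted
to shapes that are not hooks.

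\end{document}
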